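**The four-point susceptibility of a Brownian liquid grows at least as the square root of the relaxation time, up to logarithms**

Claude

*Autonomous unpublished manuscript*

Simulations of supercooled Lennard-Jones mixtures [1] show that particle motion becomes correlated over increasing distances on cooling. Franz and Parisi [2] traced this to a spinodal of the free energy of two coupled replicas. At the mode coupling temperature $T_c$, the product of two connected density correlations inside one ergodic component acquires an infinite range. Their argument is of mean field type, as are the later computations of exponents [3]. The known exact lower bound on the four-point susceptibility $\chi_4$ in terms of the temperature response [4] requires Newtonian dynamics and is violated by Brownian particles [5].

Here we prove that for Brownian particles long-range correlations follow from slow relaxation alone. In three dimensions $\chi_4$ is at least of order $T^2\sqrt\tau/(\ln\tau)^3$, where $\tau$ is the relaxation time, and it is infinite wherever ergodicity is broken. We use no approximation, and assume nothing about the mechanism of the slowing down or the decay of static correlations.

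Consider $N$ particles in a periodic cube of side $L\ge10$ and volume $\Omega=L^d$, with $d\ge2$. They start from canonical equilibrium and evolve according to

$$dx_j=-\nabla_jH\,dt+\sqrt{2T}\,dW_j,\qquad H=\sum_{j<l}V_{jl}(r_{jl}),\qquad r_{jl}=|x_j-x_l|.$$

Each potential is smooth for $r>0$, vanishes for $r\ge1$, and satisfies

$$V_{jl}(r)\ge ar^{-p}-A,\qquad |V_{jl}''(r)|\le Ar^{-p-2}\qquad(r\le1),\tag{1}$$

with $p>d$ and $A\ge a>0$. Smoothly truncated Lennard-Jones and soft sphere mixtures are of this kind. We take $N/\Omega\le\rho_0$ and $T\le T_0$. The positive constants $c,C$ may change from line to line. They depend only on $d,p,a,A,\rho_0,T_0$ and the function $g$ below, so they are uniform in $L$ and as $T\to0$. We write $\langle\cdot\rangle$ for equilibrium averages, $\|\cdot\|_m$ for the corresponding $L^m$ norms, and $P_s=e^{s\mathcal L}$, with $\mathcal L=T\Delta-\nabla H\cdot\nabla$. A gradient without index acts on all $Nd$ coordinates.

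Fix a smooth even function $g$ supported in the unit ball, and let $w=g*g$. The smoothed density is $\phi(z)=\sum_jg(z-x_j)$. The overlap and its susceptibility are

$$Q(t)=\sum_{j,l}w(x_j(0)-x_l(t))=\int\phi(z,0)\phi(z,t)\,dz,\qquad\chi_4(t)=\frac{\operatorname{Var}Q(t)}N.$$

To resolve it in space we introduce

$$\Gamma_t(z,z')=P_{t/2}[\phi(z)\phi(z')]-P_{t/2}\phi(z)\,P_{t/2}\phi(z'),\qquad G_t(r)=\langle\Gamma_t(0,r)^2\rangle.\tag{2}$$

Thus $\Gamma_t$ is the connected density correlation among runs that start from the same configuration, the isoconfigurational ensemble of [6]. For $t\to\infty$ these runs sample one ergodic component, and $G_t$ becomes a smoothed version of the function studied in [2].

The only input is the two-point function. Let $F(k,t)=\Omega^{-1}\langle\rho_k(t)\rho_{-k}(0)\rangle$, where $\rho_k=\sum_je^{-ik\cdot x_j}$, and put

$$\kappa(t)=\Omega^{-1}\sum_kk_1^2\,\hat w(k)^2F(k,t).\tag{3}$$

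This average of the intermediate scattering function is nonnegative and nonincreasing, by reversibility.

**Theorem.** *There are constants $K,c,C$ with the following property. Let $\max(3,1/T)\le\theta\le t$ and $R_\theta=K\sqrt\theta\,\ln\theta$. If $L\ge8R_\theta$ and $\kappa(t)\ge C/\theta$, then*

$$\text{(a)}\qquad\int_{|r|\le3R_\theta}G_t(r)^{1/2}\,dr\ \ge\ c\,T\,\theta\,\kappa(t)^2,$$

$$\text{(b)}\qquad\chi_4(t)\ \ge\ \frac1{\rho_0}\int G_t(r)\,dr\ \ge\ c\,T^2\kappa(t)^4\,\frac{\theta^{2-d/2}}{(\ln\theta)^d}.$$

*Moreover, for every $t\ge\max(3,1/T)$, $G_t$ is bounded by $C$ and*

$$\text{(c)}\qquad G_t(r)^{1/2}\le C|r|^{-d-1}\quad\text{for }|r|\ge2R_t.$$

Let us see what this gives for $d=3$ in the thermodynamic limit. Define $\tau$ by $\kappa(\tau)=\kappa_0$, a fixed level below the plateau, and define a correlation length by $\xi^3=\int G_\tau^{1/2}dr$. Taking $\theta=t=\tau\ge\max(3,1/T,C/\kappa_0)$ we obtain

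$$\chi_4(\tau)\ge c\,T^2\kappa_0^4\,\frac{\sqrt\tau}{(\ln\tau)^3},\qquad c\,(T\kappa_0^2\,\tau)^{1/3}\le\xi\le C\sqrt\tau\,\ln\tau.\tag{4}$$

If ergodicity is broken, $\kappa(t)\ge\kappa_\infty>0$ for all $t$. Let $G_\infty$ be the upper limit of $G_t$ as $L\to\infty$ and then $t\to\infty$. Since $G_t$ is bounded, (a) and Fatou's lemma give, for all large $R$,

$$\int_{|r|\le R}G_\infty^{1/2}\,dr\ge c\,T\kappa_\infty^2\frac{R^2}{(\ln R)^2}.\tag{5}$$

Hence $G_\infty$ is not $O(|r|^{-2-\eta})$ for any $\eta>0$, and by the Schwarz inequality its integral is infinite. The divergence that mean field theory finds at $T_c$ is therefore present at every temperature where ergodicity is broken.

The idea of the proof is that a uniform force only translates the liquid. We show that a force acting on a ball of radius $R_\theta$ for a time $\theta$ has the same effect at the center of the ball. The resulting response implies large fluctuations of a local displacement, and these are bounded by $G_t^{1/2}$. The main difficulty is to show that the outside of the ball is not felt.

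We may suppose that the potentials are smooth at the origin. Indeed, replace $r$ in the potentials, and in the quantities $b_j$ below, by $\tilde r=\epsilon\,\lambda_0(r/\epsilon)$. Here $\lambda_0$ is smooth, is constant near zero, takes values in $[1/2,1]$ on $[0,1]$, and equals the identity on $[1,\infty)$. All our estimates are uniform for small $\epsilon$. At fixed $N,T,t$, Itô's formula for $\sum_{j<l}\tilde r_{jl}^{-1}$ shows that the mean of its maximum up to time $t$ is bounded uniformly in $\epsilon$. Two particles therefore come within distance $\epsilon$ with probability $O(\epsilon)$. The law of the trajectory converges in total variation as $\epsilon\to0$, and the inequalities pass to the limit.

We first need a static estimate, of the type introduced by Ruelle [7], showing that strongly compressed spots are rare. Let $n_j$ be the number of other particles within distance 2 of $x_j$, and set

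$$b_j=\sum_{l\ne j}\big(r_{jl}^{-p}-2^{-p}\big)_+,\qquad y_j=b_j+n_j.$$

A term with $r_{jl}\le1$ is at least $r_{jl}^{-p}/2$. It follows from (1) that

$$U_j:=\sum_{l\neq j}V_{jl}\ge ab_j-An_j,\qquad\sum_{l\neq j}r_{jl}^2\,|\nabla^2V_{jl}|\le Cb_j,\qquad|\nabla b_j|\le C(1+y_j)^2,\tag{6}$$

where $\nabla^2V$ is the Hessian of the pair potential. We claim that, for $R\ge1$ and $\Lambda\ge0$,

$$\Big\|\sum_{|x_j|\le R}(1+y_j)^2\,\mathbf 1(y_j\ge\Lambda)\Big\|_8\le CR^de^{-c\Lambda}.\tag{7}$$

To prove this, fix all particles except $j$. Choose $r_0$ small and $n_0$ large, depending only on $\rho_0$ and $d$. The points within distance $r_0$ of another particle then fill at most a quarter of the box. So do the points with more than $n_0$ particles within distance 1. On the remaining half, $U_j$ is at most a constant $E_0$. The conditional density of $x_j$ is thus at most $(2/\Omega)e^{-(U_j-E_0)/T}$.

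Put $q=2A/a$ and $\sigma=a/(4T_0)$. If $b_j\ge qn_j$ and $b_j\ge4E_0/a$, then $U_j-E_0\ge ab_j/4$ by (6). This event contributes at most 2 to $\langle e^{\sigma b_j}\rangle$. Therefore

$$\langle e^{\sigma b_j}\rangle\le C+\langle e^{\sigma qn_j}\rangle.\tag{8}$$

Now cover a ball of radius 2 by $M\le C\ell^{-d}$ sets of diameter $\ell<1$. If $n_j\ge2M$, one such set contains at least $n_j/M$ neighbors of $j$. Any one of them, say $l$, has $b_l\ge n_j\ell^{-p}/(4M)$. Since $p>d$, we can fix $\ell$ so that this is at least $2qn_j$. Assign $j$ to $l$.

At most $C(1+b_l)$ particles are assigned to a given $l$. Indeed, they lie in a bounded number of sets of diameter 2, and such a set containing an assigned particle $j$ holds at most $1+n_j\le1+b_l/(2q)$ particles. In every configuration, therefore,

$$\sum_je^{\sigma qn_j}\le CN+C\sum_l(1+b_l)e^{\sigma b_l/2}\le CN+\frac12\sum_le^{\sigma b_l}.$$

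Together with (8), this bounds the averages of both sums by $CN$. (They are finite because $n_j<N$.) Hence $\sum_j\langle e^{\sigma y_j/2}\rangle\le CN$.

By translation invariance, the same sum restricted to the particles in a cell of diameter 1 has average at most $C$. The cell holds at most $1+y_j$ particles, for any $j$ in it. The eighth power of its contribution to (7) is then at most

$$\sum_{j\in\text{cell}}(1+y_j)^{23}\,\mathbf 1(y_j\ge\Lambda)\le Ce^{-\sigma\Lambda/4}\sum_{j\in\text{cell}}e^{\sigma y_j/2}.$$

Summing the norms over $CR^d$ cells proves (7). For $\Lambda=0$, (7) bounds the moments of local particle numbers, and hence those of $\phi$ and $\nabla\phi$. In particular $G_t\le\|\phi(0)\|_4^4\le C$.

We come to the central step, which says that influence spreads at most diffusively. Let $\psi=(\partial_1w)*\phi$, let $f$ be either $\phi(0)$ or $\psi(0)$, and write $f_s=P_sf$. Put $\nu=6d+10$. We claim that $K$ can be fixed so that, for $\theta\ge\max(3,1/T)$,

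$$\Big\langle\sum_{|x_j|\ge R}|\nabla_jf_s|^2\Big\rangle\le CR^{-\nu}\qquad\text{for all }s\le\theta,\ R\ge R_\theta.\tag{9}$$

It suffices to treat $R=R_\theta$, since a larger $R$ corresponds to a larger $\theta$.

For a vector field $Y$ on configuration space let $\nabla^*Y=-\nabla\cdot Y+Y\cdot\nabla H/T$. This is the adjoint of the gradient, and $\mathcal L=-T\nabla^*\nabla$. Two integrations by parts give

$$\langle\nabla^*Y\,\nabla^*Y'\rangle=\sum_{\alpha,\beta}\Big\langle\partial_\alpha Y_\beta\,\partial_\beta Y'_\alpha+\frac1TH_{\alpha\beta}Y_\alpha Y'_\beta\Big\rangle,\tag{10}$$

where $\alpha,\beta$ run over the $Nd$ coordinates and $H_{\alpha\beta}=\partial_\alpha\partial_\beta H$. By approximation, (10) holds for Lipschitz fields.

Let $\omega(x)=e^{\lambda\min(|x|,R)}$ with $\lambda\le1$, and $\omega_j=\omega(x_j)$. Write $\omega_\alpha=\omega_j$ if $\alpha$ is a coordinate of particle $j$. The weighted energy $\mathcal E(s)=\langle\sum_j\omega_j^2|\nabla_jf_s|^2\rangle$ obeys

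$$\mathcal E'(s)=-2T\big\langle\nabla^*(\omega^2\nabla f_s)\,\nabla^*(\nabla f_s)\big\rangle.$$

Apply (10) to this average and to $\langle[\nabla^*(\omega\nabla f_s)]^2\rangle$, and subtract. The terms linear in derivatives of $\omega$ cancel, because $\partial_\alpha\omega_\beta\ne0$ implies $\omega_\alpha=\omega_\beta$. After symmetrizing in $\alpha,\beta$ we find

$$\begin{aligned}\big\langle\nabla^*(\omega^2\nabla f_s)\,\nabla^*(\nabla f_s)\big\rangle={}&\big\langle[\nabla^*(\omega\nabla f_s)]^2\big\rangle-\Big\langle\sum_j\big(\nabla\omega(x_j)\cdot\nabla_jf_s\big)^2\Big\rangle\\&+\frac12\sum_{\alpha,\beta}\Big\langle(\omega_\alpha-\omega_\beta)^2\Big[(\partial_\alpha\partial_\beta f_s)^2+\frac1TH_{\alpha\beta}\,\partial_\alpha f_s\,\partial_\beta f_s\Big]\Big\rangle.\end{aligned}\tag{11}$$

The first term on the right and the squared second derivatives are nonnegative, and we drop them. The Hessian of $H$, which has no definite sign, now appears only with the small factor $(\omega_\alpha-\omega_\beta)^2$. For interacting particles $(\omega_j-\omega_l)^2\le C\lambda^2r_{jl}^2\,\omega_j\omega_l$, and the left side vanishes unless both lie in $|x|\le R+1$. Using (6),

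$$\mathcal E'(s)\le2T\lambda^2\mathcal E(s)+C\lambda^2\Big\langle\sum_{|x_j|\le R+1}b_j\,\omega_j^2|\nabla_jf_s|^2\Big\rangle.$$

To handle large values of $b_j$, let $h=\sum_j\zeta(x_j)(b_j-\Lambda)_+$ with $\Lambda\ge1$. Here $\zeta$ equals 1 for $|x|\le R+1$, equals 0 for $|x|\ge R+2$, and is linear in $|x|$ in between. Since $b_j\le\Lambda+h$ in the last sum,

$$\mathcal E'(s)\le C_1\lambda^2\Lambda\,\mathcal E(s)+Ce^{2\lambda R}\langle h|\nabla f_s|^2\rangle.\tag{12}$$

By (6) and (7), $\|h\|_4+\|\nabla h\|_4\le CR^de^{-c\Lambda}$. Contractivity of $P_s$ and the spectral theorem give

$$\|f_s\|_4\le C,\qquad\|\nabla f_s\|_2\le\|\nabla f\|_2\le C,\qquad\|\mathcal Lf_s\|_2\le\sqrt{T/s}\,\|\nabla f\|_2.$$

One more integration by parts and Hölder's inequality yield

$$\langle h|\nabla f_s|^2\rangle=-\frac1T\langle hf_s\,\mathcal Lf_s\rangle-\langle f_s\,\nabla h\cdot\nabla f_s\rangle\le CR^de^{-c\Lambda}\big(1+(Ts)^{-1/2}\big).$$

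The last factor has integral at most $3\theta$ over $[0,\theta]$, because $\theta\ge1/T$. Also $\mathcal E(0)\le C$, since $f$ involves only particles with $|x_j|\le3$.

Now choose $\Lambda=K\ln\theta$ and $\lambda=(K\theta)^{-1/2}$. Then $\lambda^2\Lambda\theta=\ln\theta$ and $\lambda R=\sqrt K\ln\theta$. Integrating (12), we bound the left side of (9) by

$$e^{-2\lambda R}\mathcal E(s)\le C\theta^{C_1}\big(\theta^{-2\sqrt K}+R^d\theta^{1-cK}\big).$$

The constants here do not depend on $K$, and $R\le K\theta$. Fixing $K\ge3$ large enough proves (9).

We can now compute the response. Let $\Phi=(\phi,\psi)$ and $\Phi\wedge\Phi'=\phi\psi'-\psi\phi'$. Denote the configuration at time $s$ by $X_s$, and define

$$J(z)=\Phi(z;X_0)\wedge\Phi(z;X_t).$$

This quantity measures the local shift of the density pattern along the first axis. For a function $u(x)$ define

$$M_u=\sum_j\int_{t-\theta}^tu(x_j(s))\,dW_j^1(s),\qquad D_u=\sum_ju(x_j)\frac\partial{\partial x_j^1},$$

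and write $D$ for the case $u\equiv1$. With $\Phi_s=P_s\Phi(0)$, Itô's formula reads

$$\Phi(0;X_t)=\Phi_t(X_0)+\sqrt{2T}\int_0^t\nabla\Phi_{t-s}(X_s)\cdot dW(s).$$

The Itô isometry and the self-adjointness of $P_s$ then give

$$\langle J(0)M_u\rangle=\sqrt{2T}\int_0^\theta\langle\Phi_{t-s}\wedge D_u\Phi_s\rangle\,ds.\tag{13}$$

Since $P_s$ commutes with translations, $D$ acts on $P_s\Phi(z)$ as $-\partial/\partial z_1$. Using self-adjointness again, and (3),

$$\langle\Phi_{t-s}\wedge D\Phi_s\rangle=-\langle P_t\phi\;\partial_1\psi\rangle+\langle P_t\psi\;\partial_1\phi\rangle=2\kappa(t).\tag{14}$$

Put $R=R_\theta$, and let $v$ be the uniform probability density on the ball of radius $R$. Let $u_0$ be the indicator of the ball of radius $2R$, and take $u=v*u_0$. Then $0\le u\le1$, and $u=1$ for $|x|\le R$. Split the remaining space into shells $2^iR\le|x|<2^{i+1}R$, containing $N_i$ particles. The Schwarz inequality, (7) and (9) give, for $s\le\theta$,

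$$|\langle\Phi_{t-s}\wedge(D-D_u)\Phi_s\rangle|\le C\sum_{i\ge0}\langle N_i|\Phi_{t-s}|^2\rangle^{1/2}(2^iR)^{-\nu/2}\le C\sum_{i\ge0}(2^iR)^{(d-\nu)/2}\le\frac C\theta.$$

By the hypothesis on $\kappa(t)$, (13) and (14) imply $\langle J(0)M_u\rangle\ge\sqrt{2T}\,\theta\kappa(t)$.

Translation invariance allows us to move the convolution from $u$ to $J$: we have $\langle J(0)M_u\rangle=\langle\bar JM_{u_0}\rangle$, where $\bar J=\int v(z)J(z)\,dz$. Furthermore

$$\langle M_{u_0}^2\rangle\le C\theta R^d,\qquad\langle\bar J^2\rangle\le CR^{-d}\int_{|r|\le2R}|\langle J(0)J(r)\rangle|\,dr.$$

The Schwarz inequality therefore gives

$$\int_{|r|\le2R}|\langle J(0)J(r)\rangle|\,dr\ge c\,T\theta\,\kappa(t)^2.\tag{15}$$

It remains to pass from $J$ to the overlap. Condition on the middle configuration $Z=X_{t/2}$. By reversibility, $X_0$ and $X_t$ are then independent and have the same law. Under this law let $m(z)$ be the mean of $\Phi(z)$ and $m_2(z)$ the mean of $|\Phi(z)|^2$. Let $S$ be the $2\times2$ covariance matrix between $\Phi(0)$ and $\Phi(r)$, and put $S_0=m(0)m(r)^{\mathsf T}$. With $I$ the matrix of the form $\wedge$,

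$$\langle J(0)J(r)\,|\,Z\rangle=B(S+S_0,S+S_0),\qquad B(S,S')=\operatorname{Tr}(S^{\mathsf T}IS'I^{\mathsf T}).$$

Because $m\wedge m=0$, we have $B(S_0,S_0)=0$. The right side thus equals $B(S,S+S_0)+B(S_0,S)$. In Frobenius norm $|B(S,S')|\le|S||S'|$, and both $|S+S_0|$ and $|S_0|$ are at most $\sqrt{m_2(0)m_2(r)}$. Averaging over $Z$,

$$|\langle J(0)J(r)\rangle|\le2\,\|\Phi(0)\|_4^2\,\langle|S|^2\rangle^{1/2}.\tag{16}$$

The entries of $S$ are $\Gamma_t(0,r)$ and its convolutions with $\partial_1w$ in one or both arguments. This kernel is integrable and has range 2. By Minkowski's inequality and translation invariance,

$$\int_{|r|\le2R}\langle|S|^2\rangle^{1/2}dr\le C\int_{|r|\le2R+4}G_t(r)^{1/2}dr.$$

Since $R\ge4$, (15) and (16) prove (a).

For (b), let $\bar\phi$ be the conditional mean of $\phi$. Conditional independence gives

$$\operatorname{Var}(Q|Z)=\iint\Gamma_t(z,z')^2\,dz\,dz'+2\iint\bar\phi(z)\,\Gamma_t(z,z')\,\bar\phi(z')\,dz\,dz'.$$

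The second term is nonnegative because $\Gamma_t$ is a covariance. Hence $\operatorname{Var}Q\ge\Omega\int G_t$. The Schwarz inequality applied to (a) gives $\int G_t\ge cT^2\theta^2\kappa(t)^4/R_\theta^d$, which is (b).

For (c), Itô's formula gives

$$\Gamma_t(0,r)=2T\int_0^{t/2}P_{t/2-s}\big[\nabla P_s\phi(0)\cdot\nabla P_s\phi(r)\big]\,ds.$$

Every particle is at distance at least $|r|/2$ from one of the points $0$ and $r$. For $|r|\ge2R_t$, (9) implies $\langle|\Gamma_t|\rangle\le Ct|r|^{-\nu/2}\le C|r|^{-3d-3}$. As $\langle\Gamma_t^4\rangle\le C$ by (7), Hölder's inequality yields

$$G_t\le\langle|\Gamma_t|\rangle^{2/3}\langle\Gamma_t^4\rangle^{1/3}\le C|r|^{-2d-2}.$$

This completes the proof. ∎

The theorem also holds for the self overlap $\sum_jw(x_j(0)-x_j(t))$, often used in simulations. Replace $\phi(z)$ by the vector with components $g(z-x_j)$, products by scalar products, and $F$ by its self part. Then $\Gamma_t$ is a matrix, and $G_t$ is the average of its squared Frobenius norm. The steps above involve only Euclidean norms and the antisymmetry of $\wedge$, so they are unchanged.

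A reader familiar with elasticity will recognize the exponents. Toninelli, Wyart, Berthier, Biroli and Bouchaud [8] found $\chi_4\propto T^2\sqrt t$ and a $1/r^2$ decay in an overdamped harmonic solid. They suggested that this contribution may dominate at low temperature. Our result shows that, up to logarithms, it is a lower bound for the actual liquid, however anharmonic its motion and whatever rearrangements take place. Their calculation also indicates that the power $1/2$ cannot be raised in general. Szamel and Flenner [9] derived Goldstone correlations in the replica description of a glass from Bogoliubov's inequality, with a displacement field similar to $J$. They later used the exact growth $2Tt$ of the Brownian displacement susceptibility at zero wave vector [10], of which (15) is a local counterpart. The rigorous bound of Montanari and Semerjian [11] concerns a different, static length and is logarithmic in $\tau$.

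The tools also have precedents. The positivity used in (11) is that of the Witten Laplacian, exploited for static correlations by Helffer and Sjöstrand [12]. The exponential weight is the method of Combes and Thomas and of Davies [13]. Localization on the scale $\sqrt t$ was proved for particle systems with product or Poisson equilibrium measures in [14], and a related square root law holds for frustration free lattice systems [15]. The point of (9) is that it holds for singular forces at any density and temperature, with no mixing hypothesis. Finally, (16) plays the role of the Dunlop–Newman inequality [16] between longitudinal and transverse correlations in ferromagnets.

The bounds (4) constrain any theory of Brownian liquids in three dimensions. If $\tau\propto(T-T_c)^{-\gamma}$, then $\chi_4$ diverges with exponent at least $\gamma/2$, and $\xi$ with exponent at least $\gamma/3$. The mode coupling law $\chi_4\propto\tau^{1/\gamma}$ [8] then cannot be asymptotic if $\gamma>2$. The mean field length exponent $1/4$ [3] cannot describe $\xi$ if $\gamma>3/4$. If instead $\tau$ grows faster than any power of $1/T$ as $T\to0$, then $\chi_4\ge\tau^{1/2-o(1)}$. This excludes an asymptotic growth as a power of $\ln\tau$, as predicted for cooperatively rearranging regions [8].

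We close with the limits of the result. We have not shown that $\tau$ diverges at a positive temperature, and a gap remains between the two exponents for $\xi$ in (4). Our constants are not optimized, and the elastic amplitude estimated in [8] is small, so other contributions may dominate at the times reached in simulations. The correlations found here come from long wavelength displacements. They need not measure the size of the rearranging regions, which calls for observables insensitive to local translations.

**References**

[1] W. Kob, C. Donati, S. J. Plimpton, P. H. Poole and S. C. Glotzer, Phys. Rev. Lett. **79**, 2827 (1997); C. Donati et al., Phys. Rev. Lett. **80**, 2338 (1998).

[2] S. Franz and G. Parisi, *Comment on "Dynamical Heterogeneities in a Supercooled Lennard-Jones Liquid"*, arXiv preprint (April 1998).

[3] C. Donati, S. Franz, S. C. Glotzer and G. Parisi, J. Non-Cryst. Solids **307–310**, 215 (2002); G. Biroli, J.-P. Bouchaud, K. Miyazaki and D. R. Reichman, Phys. Rev. Lett. **97**, 195701 (2006); S. Franz, G. Parisi, F. Ricci-Tersenghi and T. Rizzo, Eur. Phys. J. E **34**, 102 (2011).

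[4] L. Berthier et al., Science **310**, 1797 (2005); J. Chem. Phys. **126**, 184503 (2007).

[5] G. Szamel and E. Flenner, arXiv:cond-mat/0605244.

[6] A. Widmer-Cooper, P. Harrowell and H. Fynewever, Phys. Rev. Lett. **93**, 135701 (2004).

[7] D. Ruelle, Commun. Math. Phys. **18**, 127 (1970).

[8] C. Toninelli, M. Wyart, L. Berthier, G. Biroli and J.-P. Bouchaud, Phys. Rev. E **71**, 041505 (2005).

[9] G. Szamel and E. Flenner, Phys. Rev. Lett. **107**, 105505 (2011).

[10] E. Flenner and G. Szamel, Phys. Rev. Lett. **114**, 025501 (2015).

[11] A. Montanari and G. Semerjian, J. Stat. Phys. **125**, 23 (2006).

[12] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994).

[13] J.-M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973); E. B. Davies, J. Anal. Math. **58**, 99 (1992).

[14] E. Janvresse, C. Landim, J. Quastel and H.-T. Yau, Ann. Probab. **27**, 325 (1999); C. Gu, arXiv:2007.04058.

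[15] D. Gosset and Y. Huang, Phys. Rev. Lett. **116**, 097202 (2016); R. Masaoka, T. Soejima and H. Watanabe, arXiv:2406.06415.

[16] F. Dunlop and C. M. Newman, Commun. Math. Phys. **44**, 223 (1975).
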